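\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[a4paper,text={6.1in,8.6in},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
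\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}

\title{The domain of meromorphy of random zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37C30, 37H15; Secondary 30B20, 37D20}
\keywords{Random dynamical systems, dynamical zeta function, natural boundary, transfer operator, Lyapunov exponent}

\begin{document}
\begin{abstract}
We determine how far the sample-wise zeta function of an i.i.d.\ random dynamical system can be continued. Assuming only convergence near the origin, we prove that it is the product of a nonrandom factor and a zero-free holomorphic function on a nonrandom disk $|z|<R$, and that it cannot be continued to any point of the circle $|z|=R$. In particular, its zeros and poles are never random. For smooth uniformly expanding maps, it is meromorphic on the whole disk, and if $R$ is finite then $-\log R$ is a Lyapunov exponent of the transfer operator cocycle on differential forms, which we identify. For $C^{r+1}$ maps, the same holds up to Ruelle's radius. On tori, we also give a necessary and sufficient condition for the circle of convergence to be a natural boundary. These results sharpen two theorems of Nakano and Suzuki.
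\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background}

Let $T_{\omega_0},T_{\omega_1},\dots$ be independent and identically distributed (i.i.d.) maps of a space $M$, carrying weights $g_{\omega_0},g_{\omega_1},\dots$. Their sample-wise (quenched) zeta function is
\begin{equation}\label{eq:zeta}
\zeta_\omega(z)=\exp\Bigl(\sum_{n\ge1}\frac{z^n}{n}Z_n(\omega)\Bigr),
\end{equation}
where $Z_n(\omega)$ is the weighted number of fixed points of $T_{\omega_{n-1}}\circ\dots\circ T_{\omega_0}$. For a single smooth expanding map, Ruelle \cite{Rue89,Rue90} continued this function meromorphically and described its zeros and poles by eigenvalues of transfer operators. Baladi \cite{Bal98} asked whether such a continuation exists almost surely in the random case. Buzzi \cite{Buz02} found random products of $2\times2$ matrices for which a natural boundary prevents it.

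The closest earlier work is that of Nakano and Suzuki \cite{NS26}. They assume a spectral gap for the transfer operator cocycle, together with estimates on flat traces. Write $P$ for the leading Lyapunov exponent. For the geometric potential, they continue $\zeta_\omega$ some distance past the circle $|z|=e^{-P}$ \cite[Theorem~1.1]{NS26}. Under a uniform non-degeneracy condition on the effect of changing the last map, they show instead that this circle is a natural boundary \cite[Theorem~1.2]{NS26}. This leaves open what happens for other weights, and where the continuation stops when it exists.

In this paper, we answer both questions. The notation and the assumptions are set out in Section~\ref{sec:setting}. Our first result needs no spectral gap, expansion, smoothness or non-degeneracy. For a random dynamical system, its assumption (C) says only that \eqref{eq:zeta} is measurable and converges near the origin.

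\begin{thm}\label{thm:boundary}
Assume \textup{(C)}. There is a constant $R\in(0,\infty]$ such that
\begin{equation}\label{eq:R}
\limsup_{n\to\infty}|Z_n(\omega)-Z_n(\omega')|^{1/n}=1/R
\end{equation}
for almost every pair of independent samples. There is also a nonrandom holomorphic germ $\zeta_*$ at the origin such that the following hold almost surely.
\begin{enumerate}
\item The ratio $\zeta_\omega/\zeta_*$ is holomorphic and zero-free on $|z|<R$. If $R<\infty$, the circle $|z|=R$ is a natural boundary for its meromorphic continuation.
\item If $R<\infty$, then $\zeta_\omega$ has no meromorphic continuation along any path from the origin that meets the circle $|z|=R$.
\end{enumerate}
In particular, the domain of meromorphy, the zeros and the poles of $\zeta_\omega$ are nonrandom.
\end{thm}

The second result identifies $R$ and shows that the continuation reaches it. It concerns $C^{r+1}$ maps that expand by a factor $\kappa>1$, and the Lyapunov exponents of their transfer operators on $C^r$ differential forms. An exponent is called \emph{rigid} if the contribution of its Oseledets space to the trace of a composition depends only on the number of maps composed; see \eqref{eq:rigid}.

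\begin{thm}\label{thm:mero}
Assume \textup{(UE)} and set $\chi=P-r\log\kappa$, or more generally assume \textup{(TE)}.
\begin{enumerate}
\item Almost surely, $\zeta_\omega$ is meromorphic on the disk $|z|<\min\{R,e^{-\chi}\}$.
\item If some Lyapunov exponent larger than $\chi$ is not rigid, then $R=e^{-\gamma}$, where $\gamma$ is the largest such exponent. Otherwise $R\ge e^{-\chi}$.
\item If $1/\mu$ is a zero or a pole in this disk, then $\mu$ is a common eigenvalue of the transfer operators and $\log|\mu|$ is a Lyapunov exponent. On each circle $|z|=e^{-\gamma}$ in the disk, the number of poles minus the number of zeros equals the multiplicity of the exponent $\gamma$ in even degrees minus its multiplicity in odd degrees.
\end{enumerate}
If \textup{(UE)} holds for every $r$, then the domain of meromorphy of $\zeta_\omega$ is almost surely exactly the disk $|z|<R$.
\end{thm}

At the leading exponent, the criterion takes a concrete form. For a word $w$ of length $|w|$, let $\lambda(w)$ be the leading eigenvalue of the transfer operator, acting on functions, of the corresponding composition.

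\begin{thm}\label{thm:first}
Assume \textup{(UE)} with $M=\mathbb T^d$, and let $\theta<1$ be the rate of the spectral gap in \eqref{eq:gap}. Exactly one of the following holds.
\begin{enumerate}
\item We have $\lambda(w)=e^{|w|P}$ for almost every word $w$, and $(1-e^Pz)\zeta_\omega(z)$ is almost surely holomorphic and zero-free on $|z|<e^{-P}\min\{\theta^{-1},\kappa\}$.
\item We have $R=e^{-P}$, and the circle $|z|=e^{-P}$ is almost surely a natural boundary for meromorphic continuation of $\zeta_\omega$.
\end{enumerate}
\end{thm}

We comment on the relation to earlier work. Theorem~\ref{thm:first} is stated in the setting of \cite[Section~5]{NS26}, where it replaces the non-degeneracy condition by a necessary and sufficient one. For example, alternative (2) holds whenever the topological pressure $\log\lambda(\xi)$ of a single map and weight is not almost surely constant. The geometric potential falls under alternative (1). There the radius $\min\{\theta^{-1/(d+1)},\kappa\}$ of \cite{NS26} becomes $\min\{\theta^{-1},\kappa\}$, and for smooth maps Theorem~\ref{thm:mero} gives the exact radius. The condition in alternative (1) is the constant spectral radius property, studied for matrix semigroups in \cite{PV17}. For a single map, Theorem~\ref{thm:mero} reduces to Ruelle's continuation to $|z|<\kappa^re^{-P}$. As in that case, we say nothing about $\zeta_*$ beyond this radius when $r$ is finite.

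Theorem~\ref{thm:boundary} is modelled on the theorem of Ryll-Nardzewski \cite{RN53} on power series with independent coefficients, and \eqref{eq:R} is his symmetrization. Later results in that direction \cite{BS11,DV25} treat independent or stationary coefficients, and the $Z_n$ are neither. What replaces these properties is that $Z_n$ is unchanged by cyclic permutations of the maps. From \cite[Lemmas~4.2 and~4.3]{NS26} we take the idea that an analytic continuation makes the $n$-th coefficient insensitive to resampling the last map. We show that the last $\varepsilon n$ maps can be resampled at once. Cyclic invariance moves any block to the end, so a bounded number of such steps resamples the whole composition.

Section~\ref{sec:boundary} contains the proof of Theorem~\ref{thm:boundary}. In Section~\ref{sec:mero} we prove Theorem~\ref{thm:mero} under (TE). In Section~\ref{sec:example} we deduce (TE) from (UE) and prove Theorem~\ref{thm:first}.

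\section{Setting and assumptions}\label{sec:setting}

\subsection{Basic notions}

Let $(S,p)$ be a Lebesgue probability space, let $(\Omega,\PP)=(S,p)^{\Z}$, and let $\sigma$ be the left shift. We denote by $\GG$ the $\sigma$-algebra generated by the coordinates $\omega_i$ with $i\ge0$. A \emph{word} of length $|w|=n$ is an element $w=w_0\cdots w_{n-1}$ of $S^n$, and ``almost every word'' refers to $p^n$ for each $n$. We write $\omega_{[a,b)}=\omega_a\cdots\omega_{b-1}$, and use the same notation for subwords. For a function $Z$ on words, we put $Z_n(\omega)=Z(\omega_{[0,n)})$. We call $Z$ \emph{cyclic} if it is measurable and $Z(uv)=Z(vu)$ for all words $u,v$.

Given a set $M$, maps $T_\xi:M\to M$ and weights $g_\xi:M\to\C$ for $\xi\in S$, define
\begin{equation}\label{eq:Z}
T_w=T_{w_{n-1}}\circ\dots\circ T_{w_0},\qquad
g_w=\prod_{j=0}^{n-1}g_{w_j}\circ T_{w_{[0,j)}},\qquad
Z(w)=\sum_{T_wx=x}g_w(x).
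\end{equation}
The map $T_u$ is a bijection from the fixed points of $T_{uv}$ onto those of $T_{vu}$, and $g_{vu}(T_ux)=g_{uv}(x)$ at these points. Hence $Z$ is cyclic as soon as it is measurable and the sums converge absolutely. If they do so only for almost every word, we set $Z=0$ on the remaining words, which preserves cyclicity.

We next recall the multiplicative ergodic theorem. Let $\BB$ be a separable complex Banach space, split into an even and an odd closed subspace. For a finite-rank operator $X$, the supertrace $\str X$ is the trace of its even diagonal block minus that of its odd diagonal block. Let $(\LL_\xi)_{\xi\in S}$ be a uniformly bounded, strongly measurable family of operators preserving both subspaces, and write
\[
\LL_w=\LL_{w_{n-1}}\cdots\LL_{w_0},\qquad \LL_\omega^n=\LL_{\omega_{[0,n)}}.
\]
Let $\chi\in[-\infty,\infty)$ be an upper bound for the index of compactness $\lim\frac1n\log\|\LL^n_\omega\|_{\mathrm{ic}}$, where $\|\cdot\|_{\mathrm{ic}}$ is the measure of noncompactness.

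By \cite[Theorems~2.8 and~2.10]{GTQ14}, the Lyapunov exponents larger than $\chi$ have no accumulation point in $(\chi,\infty]$. Call $t>\chi$ \emph{regular} if it is not an exponent. For regular $t$, the same theorems give a measurable splitting $\BB=E^t(\omega)\oplus W^t(\omega)$ into closed subspaces. The space $E^t(\omega)$ is the sum of the Oseledets spaces with exponents larger than $t$. It has constant finite dimension, possibly zero, and $\LL_{\omega_0}E^t(\omega)=E^t(\sigma\omega)$. Vectors in $W^t(\omega)$ grow at most at the rate of the next exponent, or at rate $\chi$ if there is none. Let $\Pi^t_\omega$ be the projection onto $E^t(\omega)$ along $W^t(\omega)$. If $\eta>0$ is so small that $[t-\eta,t+\eta]$ consists of regular numbers, then almost surely, for all large $n$,
\begin{equation}\label{eq:met}
\|\LL_\omega^n(1-\Pi^t_\omega)\|\le e^{n(t-\eta)},\qquad
\|\LL_\omega^nv\|\ge e^{n(t+\eta)}\|v\|\quad(v\in E^t(\omega)).
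\end{equation}
The first bound follows from the Banach--Steinhaus theorem. The second follows from the classical Oseledets theorem, applied in measurable bases of $E^t(\omega)$ with uniformly bounded distortion.

The projection associated with an exponent $\gamma>\chi$ is $\Pi^{(\gamma)}_\omega=\Pi_\omega^{\gamma-\eta}-\Pi_\omega^{\gamma+\eta}$ for small $\eta>0$. We call $\gamma$ \emph{rigid} if, for almost every $\omega$ and every $n$,
\begin{equation}\label{eq:rigid}
w\longmapsto\str\bigl(\LL_w\Pi^{(\gamma)}_\omega\bigr)\quad\text{is almost everywhere constant on }S^n.
\end{equation}
We call $\mu\in\C$ a \emph{common eigenvalue} if almost every $\LL_\xi$ acts as $\mu$ on one fixed one-dimensional subquotient. That is, there are a closed subspace $V\subset\BB$ and a nonzero $f\in V^*$ such that $\LL_\xi V\subset V$ and $f\circ\LL_\xi=\mu f$ on $V$ for almost every $\xi$.

In the strong operator topology, bounded sets of operators on $\BB$ are separable and metrizable, and composition is continuous on them. After removing a null set from $S$, we assume that every $\LL_\xi$ lies in the support of its law. This has the following consequence.
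\begin{equation}\label{eq:support}
\parbox{0.85\textwidth}{A strongly closed condition on $(\LL_u,\LL_{u'})$ that holds for almost all $u,u'\in S^k$ holds for all $u,u'\in S^k$.}
\end{equation}

\subsection{The main assumptions}

\begin{assump}[C]
The function $Z$ is cyclic, and $\limsup_n|Z_n(\omega)|^{1/n}<\infty$ almost surely. The zeta function is then defined by \eqref{eq:zeta}.
\end{assump}

\begin{assump}[TE]
Assumption (C) holds, and there are $\BB$, $(\LL_\xi)$ and $\chi$ as above with the following trace expansion. For every regular $t$, almost every $\omega$ and every word $u$, including the empty word,
\[
Z(\omega_{[0,n)}u)=\str(\LL_u\LL_\omega^n\Pi^t_\omega)+O(e^{nt})\qquad(n\to\infty).
\]
\end{assump}

\begin{assump}[UE]
The space $M$ is a compact connected Riemannian manifold without boundary, and $r\ge1$ is an integer. The map $\xi\mapsto(T_\xi,g_\xi)\in C^{r+1}(M,M)\times C^r(M,\R)$ is measurable, with uniformly bounded norms. For some $\kappa>1$ we have $\|(D_xT_\xi)^{-1}\|\le\kappa^{-1}$ for all $\xi$ and $x$, and $\inf_{\xi,x}g_\xi(x)>0$.
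\end{assump}

Under (UE), the function $Z$ is given by \eqref{eq:Z}, and $\BB$ is the space of complex $C^r$ differential forms, split according to the parity of the degree. The transfer operator is
\[
\LL_\xi f=\sum_F(g_\xi\circ F)\,F^*f,
\]
where $F$ runs over the local inverse branches of $T_\xi$. It is strongly measurable, because $\LL_\xi f$ depends continuously on $(T_\xi,g_\xi)$ for fixed $f$. We set
\[
\ell(w)=\|\LL_w1\|_{C^0},\qquad P=\lim_{n\to\infty}\frac1n\log\ell(\omega_{[0,n)}).
\]
The limit exists and is almost surely constant by Kingman's theorem. It is the number denoted by $\EE[\log\lambda]$ in \cite{NS26}.

\medskip
\noindent\textit{Example.}
Let $(A_\xi)$ be a bounded measurable family of square matrices of any size, and put $Z(w)=\tr(A_{w_{n-1}}\cdots A_{w_0})$. By \eqref{eq:met}, (TE) holds with $\LL_\xi=A_\xi$, zero odd subspace and $\chi=-\infty$. So for random matrix products, the domain of meromorphy is exactly the disk $|z|<e^{-\gamma}$, where $\gamma$ is the largest non-rigid exponent, or $\C$ if there is none.

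\medskip
\noindent\textit{Example.}
Let $T_\xi x=N_\xi x$ on $\R/\Z$, where $N_\xi\ge2$ is a bounded, non-constant random integer, and take the geometric potential $g_\xi=1/N_\xi$. Then $Z(w)=1-\prod_jN_{w_j}^{-1}$, and \eqref{eq:R} gives $R=\exp\EE[\log N]$. Thus the continuation in \cite[Theorem~1.1]{NS26} ends here at a natural boundary of this radius.

\begin{remark}
Independence cannot be weakened to ergodicity in Theorem~\ref{thm:boundary}. Let $M$ be a point, and let the weights alternate between $2$ and $1/2$. The ratio of the zeta functions of the two samples is $((1+z)/(1-z))^{\pm3/4}$, which has only two singular points.
\end{remark}

\section{Natural boundary via cyclic resampling}\label{sec:boundary}

\subsection{A zero--one law and an analytic lemma}

\begin{lem}\label{lem:zero-one}
For $n\ge1$, let $A_n\subset S^n$ be measurable and invariant under cyclic permutations. Then the event $A$ that $\omega_{[0,n)}\in A_n$ for infinitely many $n$ has probability $0$ or $1$.
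\end{lem}

\begin{proof}
Put $q_n(\omega)=p\{\xi:\omega_{[0,n-1)}\xi\in A_n\}$. This is the conditional probability that $\omega_{[0,n)}\in A_n$, given $\omega_0,\dots,\omega_{n-2}$. By L\'evy's extension of the Borel--Cantelli lemmas \cite[Theorem~12.15]{Wil91}, we have $\sum_nq_n(\omega)<\infty$ for almost every $\omega\notin A$. Cyclic invariance gives the second expression
\[
q_n(\omega)=p\{\xi:\xi\,\omega_{[0,n-1)}\in A_n\}.
\]
The first Borel--Cantelli lemma, applied in the variable $\xi=\omega_{-1}$, now shows that $\sigma^{-1}\omega\notin A$ for almost every $\omega\notin A$. So $A$ is invariant up to a null set, and $\sigma$ is ergodic.
\end{proof}

Apply the lemma to the alphabet $S\times S$ and the sets $\{(w,w'):|Z(w)-Z(w')|>s^n\}$ with $s>0$. It shows that the left side of \eqref{eq:R} is almost surely constant. The constant is finite under (C), and this defines $R$.

Let $U\ni0$ be a bounded simply connected domain, and let $\psi:U\to\D$ be a Riemann map with $\psi(0)=0$. The conformal radius of $U$ is $\rad U=1/|\psi'(0)|$.

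\begin{lem}\label{lem:coeff}
For every $\vartheta>1/\rad U$ there is $\varepsilon\in(0,1/2)$ with the following property. If $f(z)=\sum c_jz^j$ extends holomorphically to $U$ with $|f|\le B$, and $c_j=0$ for all $j<(1-\varepsilon)n$, then $|c_n|\le B\vartheta^n$.
\end{lem}

\begin{proof}
Choose $\vartheta_0\in(|\psi'(0)|,\vartheta)$. Choose $s>0$ so small that $U$ contains the closed disk of radius $s$ and $|\psi|\le\vartheta_0s$ on its boundary. Schwarz's lemma gives $|f|\le B|\psi|^{(1-\varepsilon)n}$. Cauchy's estimate on $|z|=s$ then gives
\[
|c_n|\le B\bigl(\vartheta_0(\vartheta_0s)^{-\varepsilon}\bigr)^n,
\]
which is at most $B\vartheta^n$ when $\varepsilon$ is small.
\end{proof}

\subsection{Resampling the whole word}

\begin{prop}\label{prop:resample}
Let $a$ be a cyclic function and put $f_\omega(z)=\sum_{n\ge1}a_n(\omega)z^n$. Suppose that, with positive probability, $f_\omega$ extends to a bounded holomorphic function on $U$. Then for every $\vartheta>1/\rad U$ we have
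\[
a_n(\omega)-a_n(\omega')=O(\vartheta^n)
\]
on a set of pairs $(\omega,\omega')$ of positive probability.
\end{prop}

\begin{proof}
Choose $B$ such that the event $\Omega_*$ that $f_\omega$ extends to $U$ with $|f_\omega|\le B$ has positive probability. This event lies in $\GG$, since each Taylor coefficient of $f_\omega\circ\psi^{-1}$ is a finite linear combination of the $a_n(\omega)$. Take $\varepsilon$ from Lemma~\ref{lem:coeff}.

\emph{Step 1: one block.}
For a word $w$, let $e(w)$ be the probability that $w$, followed by independent letters, gives a sample in $\Omega_*$. By martingale convergence,
\[
\delta_n(\omega):=1_{\Omega_*}(\omega)\sup_{m\ge n/2}\bigl(1-e(\omega_{[0,m)})\bigr)
\]
decreases to $0$ almost surely. For $0\le j\le\varepsilon n$, define
\[
D_{n,j}=\{\omega\in\Omega_*:|a_n(\sigma^{-j}\omega)-a_n(\omega)|>2B\vartheta^n\}.
\]
We claim that
\begin{equation}\label{eq:block}
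\PP(D_{n,j}\mid\GG)\le\delta_n.
\end{equation}
Let $\omega\in\Omega_*$, and write $u=\omega_{[0,n-j)}$ and $v=\omega_{[-j,0)}$. By cyclicity, $a_n(\sigma^{-j}\omega)=a(vu)=a(uv)$. If $e(uv)>0$, some $\omega'\in\Omega_*$ has $\omega'_{[0,n)}=uv$. The series $f_{\omega'}$ and $f_\omega$ then agree up to order $n-j$. Lemma~\ref{lem:coeff}, applied to their difference, shows that $\omega\notin D_{n,j}$. Now $v$ is independent of $\GG$, and $e(u)=\int e(uv)\,dp^j(v)$. So the conditional probability that $e(uv)=0$ is at most $1-e(u)\le\delta_n(\omega)$. This proves \eqref{eq:block}.

For $k\ge0$, the $\sigma$-algebra generated by the coordinates $\omega_i$ with $i\ge-k$ contains $\GG$. Shifting \eqref{eq:block} therefore gives
\begin{equation}\label{eq:block2}
\PP(\sigma^{-k}\omega\in D_{n,j}\mid\GG)\le\EE[\delta_n\circ\sigma^{-k}\mid\GG].
\end{equation}

\emph{Step 2: a chain of blocks.}
Fix an integer $J\ge2/\varepsilon$. For $n\ge J$, put
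\[
I_0=\{0\},\qquad I_i=\Z\cap\Bigl(\frac{(i-1)n}J,\frac{in}J\Bigr]\quad(1\le i\le J),\qquad I_{J+1}=\{n\}.
\]
Let $\operatorname{Av}$ denote the average over all tuples $(k_0,\dots,k_{J+1})\in I_0\times\dots\times I_{J+1}$. Every tuple satisfies $0\le k_{i+1}-k_i\le\varepsilon n$. Define
\[
X_n=\operatorname{Av}\prod_{i=0}^J1_{\Omega_*}(\sigma^{-k_i}\omega),\qquad
Y_n=\operatorname{Av}\sum_{i=0}^J1_{D_{n,k_{i+1}-k_i}}(\sigma^{-k_i}\omega).
\]
If $Y_n<X_n$, there is a tuple for which the product equals $1$ and the sum equals $0$. Adding the $J+1$ resulting inequalities, we get
\begin{equation}\label{eq:chain}
|a_n(\sigma^{-n}\omega)-a_n(\omega)|\le C\vartheta^n,\qquad C=2B(J+1).
\end{equation}

The variable $X_n$ is a product of averages over the intervals $I_i$. By Birkhoff's theorem, $X_n\to1_{\Omega_*}\PP(\Omega_*)^J$ almost surely. By \eqref{eq:block2},
\[
\EE[Y_n\mid\GG]\le\EE[\Delta_n\mid\GG],\qquad
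\Delta_n:=\sum_{i=0}^J\frac1{|I_i|}\sum_{k\in I_i}\delta_n\circ\sigma^{-k}\le J+1.
\]
Since $\delta_n$ decreases, Birkhoff's theorem gives $\limsup_n\Delta_n\le\delta_N+J\,\EE[\delta_N]$ for every $N$. Hence $\Delta_n\to0$ almost surely. Put $c=\PP(\Omega_*)^J/2$. Markov's inequality and conditional dominated convergence yield
\[
\PP(Y_n\ge X_n\mid\GG)\le\PP(X_n\le c\mid\GG)+c^{-1}\EE[\Delta_n\mid\GG]\longrightarrow0
\]
almost surely on $\Omega_*$. So the conditional probability of \eqref{eq:chain} tends to $1$ almost surely on $\Omega_*$.

\emph{Step 3: conclusion.}
The variable $a_n(\sigma^{-n}\omega)=a(\omega_{[-n,0)})$ is independent of $\GG$ and has the same law as $a_n$. We have thus shown that, for almost every $\omega\in\Omega_*$, this law gives mass tending to $1$ to the closed disk with centre $a_n(\omega)$ and radius $C\vartheta^n$. For any two such samples, the two disks meet when $n$ is large.
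\end{proof}

\subsection{Proof of the natural-boundary theorem}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Let $\Omega_0$ be the set of $\omega'$ such that $\zeta_{\omega'}$ converges near the origin and \eqref{eq:R} holds for almost every $\omega$. It has full measure. We show that (1) holds with $\zeta_*=\zeta_{\omega'}$ for every $\omega'\in\Omega_0$.

The function $a(w)=(Z(w)-Z_{|w|}(\omega'))/|w|$ is cyclic. Its series $f_\omega$ almost surely has radius of convergence $R$, and $\zeta_\omega/\zeta_{\omega'}=e^{f_\omega}$. Suppose that $R<\infty$ and that, for a non-null set of samples, $e^{f_\omega}$ continues meromorphically across a point of $|z|=R$. Zeros and poles are isolated, so $f_\omega$ continues holomorphically across some nearby point. By countability, there is one small disk $D$ centred on the circle such that $f_\omega$ extends to $U_0=\{|z|<R\}\cup D$ for a non-null set of samples.

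Schwarz's lemma gives $\rad U_0>R$. Let $U$ be the preimage of $\{|z|<s\}$ under the Riemann map of $U_0$, with $s<1$ so close to $1$ that $\rad U=s\rad U_0>R$. The extensions are bounded on $U$. Proposition~\ref{prop:resample}, with $\vartheta<1/R$, now contradicts \eqref{eq:R}. This proves (1).

Suppose that (2) fails. A continuation along a path persists when the path is slightly prolonged or perturbed. We may therefore restrict attention to polygonal paths with rational vertices, stopped when they first meet the circle. There are countably many of these. So there are one such path and a non-null set $A$ of samples for which $\zeta_\omega$ continues along it. Choose $\omega'\in A\cap\Omega_0$, and then $\omega\in A$ such that $\zeta_\omega/\zeta_{\omega'}$ satisfies (1). This ratio continues along the path, and hence across its endpoint, which is a contradiction.

Finally, by (1), $\zeta_\omega$ and $\zeta_*$ continue along the same paths in $|z|<R$, with the same zeros and poles.
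\end{proof}

We record a consequence for later use. If $R>e^{-t}$, then for almost every $\omega$, every $k$ and almost all $u,u'\in S^k$,
\begin{equation}\label{eq:insert}
Z(\omega_{[0,n)}u)-Z(\omega_{[0,n)}u')=O(e^{nt}).
\end{equation}
Indeed, $Z_n(\omega)-b_n=O(e^{nt})$ almost surely for a nonrandom sequence $(b_n)$. By cyclicity, $Z(\omega_{[0,n)}u)$ is the value of $Z_{n+k}$ on the sequence $u\,\omega_0\omega_1\cdots$, whose letters are again i.i.d.\ with law $p$.

\section{Meromorphic continuation up to the boundary}\label{sec:mero}

In this section we assume (TE). Let $\fA$ be the norm-closed unital algebra generated by the operators $\LL_\xi$. Let $\fJ$ be the closed linear span of the differences $\LL_u-\LL_{u'}$ with $|u|=|u'|$. Then $\fJ$ is a two-sided ideal of $\fA$. All the $\LL_\xi$ have the same image in $\fA/\fJ$, so this quotient is commutative. Elements of $\fA$ preserve parity, so $\str(XY)=\str(YX)$ for $X,Y\in\fA$ if one of them has finite rank.

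For $G$ of finite rank, the map $X\mapsto\str(XG)$ is strongly continuous. By \eqref{eq:support}, an exponent $\gamma$ is therefore rigid if and only if, almost surely, $\str(Y\Pi^{(\gamma)}_\omega)=0$ for all $Y\in\fJ$.

In the next three lemmas, $t$ is regular, $\eta$ is as in \eqref{eq:met}, and $\Pi=\Pi_\omega^t$.

\subsection{The Oseledets projections}

We use returns of the Oseledets spaces, as Avila and Bochi did in their study of spectral radii of matrix products \cite[Theorem~15]{AB02}.

\begin{lem}\label{lem:projection}
For almost every $\omega$ we have $\Pi\in\fA$. Moreover, along some sequence $n\to\infty$, the operator $G_n=\Pi\LL^n_\omega\Pi$ is invertible in the finite-dimensional algebra $\fC=\Pi\fA\Pi$ with unit $\Pi$, and
\[
\LL_\omega^n\Pi=V_nG_n,\qquad V_n\in\fA,\qquad\|V_n-\Pi\|\to0,\qquad\|G_n^{-1}\|=O(e^{-n(t+\eta)}).
\]
\end{lem}

\begin{proof}
Write $E=E^t(\omega)$; we may assume $E\ne0$. The Grassmannian of subspaces of $\BB$ of dimension $\dim E$ is a separable metric space. By Poincar\'e recurrence, $E^t(\sigma^n\omega)\to E$ along some sequence, to which we restrict $n$. For large $n$, $\Pi$ maps $E^t(\sigma^n\omega)$ isomorphically onto $E$, and the inverse tends to the inclusion of $E$ in $\BB$. Let $V_n$ be $\Pi$ followed by this inverse. Then $\|V_n-\Pi\|\to0$ and $\LL^n_\omega\Pi=V_nG_n$. By \eqref{eq:met}, $G_n$ is invertible on $E$, with the stated bound.

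Put $U_n=1-\Pi+V_n$. Then $U_n\to1$ and $U_nG_n=\LL^n_\omega\Pi$. The first bound in \eqref{eq:met} gives
\[
1-e^{-nt}\LL_\omega^n=U_n\bigl(1-e^{-nt}G_n+o(1)\bigr)
\]
in operator norm. The inverse of $1-e^{-nt}G_n$ is the identity on $\ker\Pi$ and tends to $0$ on $E$. Hence
\[
(1-e^{-nt}\LL^n_\omega)^{-1}\longrightarrow1-\Pi
\]
in norm. The essential spectral radius of $\LL^n_\omega$ is at most $e^{n(t-\eta)}$, so its spectrum outside that radius is discrete. Thus $e^{nt}$ lies in the unbounded component of the resolvent set, where the resolvent is a norm limit of polynomials in $\LL_\omega^n$. It follows that $\Pi\in\fA$. Finally, $G_n^{-1}$ is a polynomial in $G_n$ within $\fC$, and $V_n=\LL_\omega^nG_n^{-1}\in\fA$.
\end{proof}

\subsection{Rigidity}

Consider the following condition on $t$:
\begin{equation}\label{eq:flat}
\text{for almost every }\omega,\qquad\str(Y\Pi^t_\omega)=0\quad\text{for all }Y\in\fJ.
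\end{equation}

\begin{lem}\label{lem:necessary}
If $R>e^{-t}$, then \eqref{eq:flat} holds.
\end{lem}

\begin{proof}
Fix a typical $\omega$. The set
\[
\fM=\{G\in\fC:\str(YG)=0\text{ for all }Y\in\fJ\}
\]
is a two-sided ideal of $\fC$, and we must show that $\Pi\in\fM$. By (TE) and \eqref{eq:insert},
\begin{equation}\label{eq:small}
\str(Y\LL^n_\omega\Pi)=O(e^{nt})
\end{equation}
for $Y=\LL_u-\LL_{u'}$ and almost all pairs of words of equal length. By \eqref{eq:support}, the functionals $G\mapsto\str(YG)$ given by these $Y$ have common kernel $\fM$. Since $\fC$ has finite dimension, finitely many of them, given by $Y_1,\dots,Y_s$, already have this property.

The functionals $G\mapsto\str(Y_jV_nG)$ vanish on $\fM$, because $Y_jV_n\in\fJ$. They converge to $G\mapsto\str(Y_jG)$. Hence, for all large $n$ in the sequence of Lemma~\ref{lem:projection},
\[
\dist(G,\fM)\le C\max_j|\str(Y_jV_nG)|\qquad(G\in\fC),
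\]
with $C$ independent of $n$. Taking $G=G_n$ and using \eqref{eq:small}, we obtain $\dist(G_n,\fM)=O(e^{nt})$. As $\fM$ is an ideal,
\[
\dist(\Pi,\fM)\le\|G_n^{-1}\|\dist(G_n,\fM)=O(e^{-n\eta}).
\]
Letting $n\to\infty$ proves the lemma.
\end{proof}

\begin{lem}\label{lem:sufficient}
Suppose that \eqref{eq:flat} holds. For almost every $\omega$ there are finitely many common eigenvalues $\mu_j$ with $|\mu_j|>e^t$, and integers $m_j$ with $\sum_jm_j=\str\Pi$, such that
\begin{equation}\label{eq:factor}
\zeta_\omega(z)\prod_j(1-\mu_jz)^{m_j}
\end{equation}
is holomorphic and zero-free on $|z|<e^{\eta-t}$. In particular, $R>e^{-t}$.
\end{lem}

\begin{proof}
The even and odd parts of $E=E^t(\omega)$ are $\fC$-modules. Passing to composition factors and cancelling, we can write
\[
\str G=\sum_jm_j\tr\pi_j(G)\qquad(G\in\fC),
\]
where the $\pi_j$ are pairwise inequivalent irreducible representations and the $m_j$ are nonzero integers. By the density theorem, $\bigoplus_j\pi_j$ maps $\fC$ onto a product of full matrix algebras. The image of the ideal $\fJ\cap\fC$ is a product of some of the factors. By \eqref{eq:flat}, the supertrace vanishes on $\fJ\cap\fC$. Since $m_j\ne0$, that image must be zero. Each $\pi_j$ therefore factors through the commutative algebra $\fC/(\fJ\cap\fC)$, and so is one-dimensional.

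Define $\psi_j(X)=\pi_j(\Pi X\Pi)$ for $X\in\fA$. This functional vanishes on $\fJ$. It is multiplicative, because commutativity of $\fA/\fJ$ gives $\Pi XX'\Pi-\Pi X\Pi X'\Pi\in\fJ\cap\fC$. Hence $\mu_j=\psi_j(\LL_\xi)$ does not depend on $\xi$, and
\[
\str(\LL_\omega^n\Pi)=\sum_jm_j\mu_j^n\qquad(n\ge0).
\]
Since $\mu_j^n=\pi_j(G_n)$, the bound on $G_n^{-1}$ gives $|\mu_j|\ge e^{t+\eta}$.

To see that $\mu_j$ is a common eigenvalue, realize $\pi_j$ as a subquotient $E_1/E_2$ of $E$. Let $V$ be the closed linear span of $\fA E_1$, and let $f(v)$ be the class of $\Pi v$ in $E_1/E_2\cong\C$. For $v\in E_1$ and $X\in\fA$ we have $f(Xv)=\psi_j(X)f(v)$. By multiplicativity and continuity, $f\circ\LL_\xi=\mu_jf$ on $V$.

The number $t-\eta$ is regular and has the same projection $\Pi$. So (TE) gives
\[
Z_n(\omega)=\sum_jm_j\mu_j^n+O(e^{n(t-\eta)}),
\]
which proves the claim about \eqref{eq:factor}. Theorem~\ref{thm:boundary}(2) now forces $R\ge e^{\eta-t}$.
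\end{proof}

\subsection{Proof of the continuation theorem}

\begin{proof}[Proof of Theorem~\ref{thm:mero} under \textup{(TE)}]
Put $\gamma_*=-\log R$ and $t_*=\max\{\gamma_*,\chi\}$. By Lemmas~\ref{lem:necessary} and~\ref{lem:sufficient}, a regular number $t$ satisfies \eqref{eq:flat} if and only if $t>\gamma_*$. Letting $t$ decrease to $t_*$ in Lemma~\ref{lem:sufficient} proves (1).

Every exponent larger than $t_*$ is rigid, since its projection is the difference of two projections satisfying \eqref{eq:flat}. Suppose that $\gamma_*>\chi$. For small $\eta>0$, condition \eqref{eq:flat} holds at $\gamma_*+\eta$ and fails at $\gamma_*-\eta$. So $\gamma_*$ is an exponent, and it is not rigid. This proves (2).

The zeros and poles are nonrandom by Theorem~\ref{thm:boundary}, and they are among the points $1/\mu_j$ of Lemma~\ref{lem:sufficient}. For regular $t>t_*$, that lemma shows that none lies on $|z|=e^{-t}$. It also shows that the number of poles minus the number of zeros inside this circle is $\str\Pi^t_\omega$. Comparing values of $t$ on the two sides of an exponent proves (3).
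\end{proof}

\section{Uniformly expanding maps}\label{sec:example}

We now assume (UE). The finite-rank approximations below, the choice of their base points and the use of differential forms follow Ruelle's treatment of a single map \cite{Rue89,Rue90}. We need estimates that are uniform over all words, so we give the proofs. Unless stated otherwise, $C$ denotes constants that do not depend on any word, branch or point. We put
\[
\epsilon(w)=\kappa^{-r|w|}\ell(w).
\]

\subsection{Preliminary estimates}

Fix a finite cover of $M$ by small geodesically convex balls $U_\alpha$, and a smooth partition of unity $(\varphi_\alpha)$ with $\supp\varphi_\alpha\subset U_\alpha$. Each $T_w$ is a covering map, so its inverse branches $F$ are defined on all of $U_\alpha$. They contract distances by the factor $\kappa^{-|w|}$. Write $\LL_{w,F}f=(g_w\circ F)F^*f$, so that
\[
\LL_w=\sum_{\alpha,F}\varphi_\alpha\LL_{w,F}.
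\]

\begin{lem}\label{lem:distortion}
For every inverse branch $F$ of $T_w$, where $|w|=n\ge1$,
\[
\|\nabla^jF\|_{C^0}\le C\kappa^{-n}\quad(1\le j\le r+1),\qquad
\|\nabla^j\log(g_w\circ F)\|_{C^0}\le C\quad(1\le j\le r).
\]
Moreover, for all words $u,v,w$ and any choice of points $y_{\alpha,F}\in F(U_\alpha)$,
\begin{equation}\label{eq:quasi}
C^{-1}\ell(u)\ell(v)\le\ell(uv)\le\ell(u)\ell(v),\qquad
\sum_{\alpha,F}g_w(y_{\alpha,F})\le C\ell(w).
\end{equation}
\end{lem}

\begin{proof}
The first bound is clear for $j=1$. Write $F=F'\circ F''$, where $F'$ is a branch of a single map. Once the bound is known for orders below $j$, the chain rule gives
\[
\|\nabla^jF\|_{C^0}\le\kappa^{-1}\|\nabla^jF''\|_{C^0}+C\kappa^{-2n},
\]
and iterating this proves it for $j$. The function $\log(g_w\circ F)$ is a sum of $n$ terms. The $i$-th term is $\log g_{w_i}$ composed with a branch of length $n-i$, so its derivatives are $O(\kappa^{-(n-i)})$. This gives the second bound. It implies that $g_w$ varies by a bounded factor on $F(U_\alpha)$ and that $\|\nabla\log\LL_w1\|_{C^0}\le C$. Since $M$ is connected, $\LL_w1\ge C^{-1}\ell(w)$ everywhere, and \eqref{eq:quasi} follows.
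\end{proof}

For $y\in M$ and $f\in\BB$, let $Q_yf$ be the Taylor polynomial of order $r$ of $f$ at $y$, taken in a chart and multiplied by a cutoff function equal to $1$ near $y$. Using a fixed finite family of charts and cutoffs, we can arrange that the operators $Q_y$ have uniformly bounded rank and norm. They preserve degrees, and $Q_yf$ has the same $r$-jet at $y$ as $f$.

\begin{lem}\label{lem:local}
If $|w|=n\ge1$, $F$ is an inverse branch of $T_w$ on $U_\alpha$, and $y\in F(U_\alpha)$, then
\[
\|\varphi_\alpha\LL_{w,F}(1-Q_y)\|\le C\kappa^{-rn}g_w(y).
\]
\end{lem}

\begin{proof}
Let $\|f\|_{C^r}\le1$ and $h=f-Q_yf$. The $r$-jet of $h$ vanishes at $y$, and $F(U_\alpha)$ has diameter at most $C\kappa^{-n}$. So $|\nabla^ih|\le C\kappa^{-(r-i)n}$ on $F(U_\alpha)$ for $0\le i\le r$. Each derivative of $F^*h$ of order at most $r$ is a sum of terms in which $(\nabla^ih)\circ F$ is contracted with at least $i$ factors $\nabla^jF$, where $1\le j\le r+1$. By Lemma~\ref{lem:distortion}, every such term is $O(\kappa^{-rn})$. The same lemma bounds the $C^r$ norm of $g_w\circ F$ by $Cg_w(y)$.
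\end{proof}

\subsection{Finite-rank approximation}

For a nonempty word $w$ and a branch $F$ of $T_w$ on $U_\alpha$, we choose a base point $y_{\alpha,F}\in F(U_\alpha)$ as follows. If $F$ has a fixed point, it is unique, and we take it. Otherwise we take any point of $F(U_\alpha)\setminus\supp\varphi_\alpha$. This set is not empty, since otherwise $F$ would be a contraction of the compact set $\supp\varphi_\alpha$ and would have a fixed point. Define
\[
K_w=\sum_{\alpha,F}\varphi_\alpha\LL_{w,F}Q_{y_{\alpha,F}},
\]
and let $K_w=0$ for the empty word.

\begin{lem}\label{lem:K}
For all words $w$, letters $\xi$ and bounded operators $A$ on $\BB$,
\begin{align}
\|\LL_w-K_w\|&\le C\epsilon(w),\label{eq:K1}\\
\bigl|\str\bigl((K_{\xi w}-K_w\LL_\xi)A\bigr)\bigr|&\le C\epsilon(w)\|A\|,\label{eq:K2}\\
|Z(w)-\str K_w|&\le C\epsilon(w)\qquad(|w|\ge1).\label{eq:K3}
\end{align}
\end{lem}

\begin{proof}
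Let $n=|w|$. The case $n=0$ is immediate, since $K_\xi$ has bounded rank and norm. For $n\ge1$, \eqref{eq:K1} follows from Lemma~\ref{lem:local} and \eqref{eq:quasi}.

For \eqref{eq:K2}, group the branches $\widetilde F$ of $T_{\xi w}$ on $U_\alpha$ according to the branch $F=T_\xi\circ\widetilde F$ of $T_w$. Each group has at most $\deg T_\xi\le C$ elements. Then $K_{\xi w}-K_w\LL_\xi=\sum_{\alpha,F}H_{\alpha,F}$, where
\[
H_{\alpha,F}=\sum_{\widetilde F}\varphi_\alpha\LL_{\xi w,\widetilde F}Q_{y_{\alpha,\widetilde F}}-\varphi_\alpha\LL_{w,F}Q_{y_{\alpha,F}}\LL_\xi
\]
and the sum runs over the group of $F$. This operator has bounded rank. Since $\sum_{\widetilde F}\LL_{\xi w,\widetilde F}=\LL_{w,F}\LL_\xi$, it is also equal to
\[
\varphi_\alpha\LL_{w,F}(1-Q_{y_{\alpha,F}})\LL_\xi-\sum_{\widetilde F}\varphi_\alpha\LL_{\xi w,\widetilde F}(1-Q_{y_{\alpha,\widetilde F}}).
\]
Lemma~\ref{lem:local} bounds its norm by $C\kappa^{-rn}g_w(y_{\alpha,F})$. Now use $|\str X|\le C\rank(X)\|X\|$ for each term, and sum with \eqref{eq:quasi}.

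For \eqref{eq:K3}, write $y=y_{\alpha,F}$. The supertrace of $\varphi_\alpha\LL_{w,F}Q_y$ is that of the map it induces on $r$-jets of forms at $y$. If $y\notin\supp\varphi_\alpha$, this map is zero. Otherwise $F(y)=y$, and the map preserves the filtration by order of vanishing. On the $j$-th graded piece it acts as $\varphi_\alpha(y)g_w(y)\Sym^jB\otimes\bigwedge B$, where $B$ is the transpose of $D_yF$. Its supertrace is therefore
\[
\varphi_\alpha(y)g_w(y)\det(1-B)\sum_{j=0}^r\tr\Sym^jB=\varphi_\alpha(y)g_w(y)\bigl(1+O(\kappa^{-(r+1)n})\bigr).
\]
Here we used $\sum_{j\ge0}\tr\Sym^jB=\det(1-B)^{-1}$ and $\|B\|\le\kappa^{-n}$. Each fixed point of $T_w$ in $U_\alpha$ is fixed by exactly one branch on $U_\alpha$, and $\sum_\alpha\varphi_\alpha=1$. Summing over $\alpha$ and $F$ proves \eqref{eq:K3}.
\end{proof}

\begin{lem}\label{lem:trace}
For every word $w$ of length $n\ge1$ and every finite-rank operator $\Pi$ on $\BB$,
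\[
|Z(w)-\str(\LL_w\Pi)|\le C\epsilon(w)\bigl(1+\rank(\Pi)\|\Pi\|\bigr)+C\sum_{k=0}^{n-1}\epsilon(w_{[k+1,n)})\,\|\LL_{w_{[0,k)}}(1-\Pi)\|.
\]
\end{lem}

\begin{proof}
We have
\[
Z(w)-\str(\LL_w\Pi)=(Z(w)-\str K_w)+\str((K_w-\LL_w)\Pi)+\str(K_w(1-\Pi)).
\]
The first two terms are bounded by \eqref{eq:K3} and \eqref{eq:K1}. For the third, insert the telescoping sum
\[
K_w=\sum_{k=0}^{n-1}\bigl(K_{w_{[k,n)}}-K_{w_{[k+1,n)}}\LL_{w_k}\bigr)\LL_{w_{[0,k)}}
\]
and apply \eqref{eq:K2} to each summand.
\end{proof}

\subsection{Verification of (TE)}

\begin{proof}[Proof of Theorem~\ref{thm:mero} under \textup{(UE)}]
The sum $Z(w)$ depends continuously on the maps and weights, so it is measurable. Every fixed point of $T_w$ is a base point, so $Z(w)\le C\ell(w)$ by \eqref{eq:quasi}. Thus (C) holds. By \eqref{eq:K1}, the index of compactness is at most $\chi=P-r\log\kappa$.

Let $t$ be regular and let $\eta$ be as in \eqref{eq:met}, so that $\chi<t-\eta$. Fix a typical $\omega$ and a word $u$, and put $w=\omega_{[0,n)}u$ and $N=|w|$. In the next two estimates, $C$ may depend on $\omega$, $u$ and $t$, but not on $n$ or $k$. For $0\le k\le N$, \eqref{eq:met} gives
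\[
\|\LL_{w_{[0,k)}}(1-\Pi^t_\omega)\|\le Ce^{k(t-\eta)}.
\]
By \eqref{eq:quasi} and the definition of $P$,
\[
\epsilon(w_{[k,N)})\le C\kappa^{-r(N-k)}\frac{\ell(w)}{\ell(w_{[0,k)})}\le Ce^{(N-k)\chi+\eta N/2}.
\]
Lemma~\ref{lem:trace} now gives $Z(w)-\str(\LL_w\Pi^t_\omega)=O(Ne^{N(t-\eta/2)})=O(e^{nt})$. This is (TE), so Section~\ref{sec:mero} applies.

If (UE) holds for every $r$, we let $r\to\infty$ in (1). The number $R$ does not depend on $r$, so $\zeta_\omega$ is almost surely meromorphic on $|z|<R$. By Theorem~\ref{thm:boundary}(2), it continues no further.
\end{proof}

\subsection{The circle of convergence}

Let $M=\mathbb T^d$; we may take $r=1$. We use the spectral gap of \cite[Lemma~5.3]{NS26}, which holds for every sequence $\omega\in\Omega$. It provides numbers $\lambda_\omega>0$, functions $h_\omega\ge C^{-1}$ and functionals $\nu_\omega$, uniformly bounded in $C^1$ and its dual respectively, with $\LL_{\omega_0}h_\omega=\lambda_\omega h_{\sigma\omega}$ and $\nu_\omega(h_\omega)=1$. It also provides $\theta\in(0,1)$ such that, on functions,
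\begin{equation}\label{eq:gap}
\|\LL^k_\omega-\lambda_\omega^k\,h_{\sigma^k\omega}\otimes\nu_\omega\|_{C^1\to C^1}\le C\theta^k\lambda^k_\omega,
\qquad\lambda_\omega^k=\prod_{i=0}^{k-1}\lambda_{\sigma^i\omega}.
\end{equation}
We write $\asymp$ for equality up to factors bounded above and below by uniform constants. The bounds on $h_\omega$ give $\lambda^k_\omega\asymp\ell(\omega_{[0,k)})$.

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Put $\rho=\max\{\theta,\kappa^{-1}\}$. Given a word $w$ of length $n$, let $\omega$ be the periodic sequence with $\omega_{[0,n)}=w$. Then $h_\omega$ is a positive eigenfunction of $\LL_w$, so $\lambda^n_\omega=\lambda(w)$ and
\begin{equation}\label{eq:powers}
\ell(w^k)\asymp\lambda(w)^k\qquad(k\ge1).
\end{equation}
Let $\Pi$ be $h_\omega\otimes\nu_\omega$ on functions and zero on forms of positive degree. On the latter, $\LL_\omega^k$ has norm at most $C\kappa^{-k}\ell(\omega_{[0,k)})$ by Lemma~\ref{lem:distortion}. Together with \eqref{eq:gap}, this gives
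\[
\|\LL_\omega^k(1-\Pi)\|\le C\rho^k\ell(\omega_{[0,k)}).
\]
Since $\str(\LL_w\Pi)=\lambda(w)$, Lemma~\ref{lem:trace} and \eqref{eq:quasi} yield
\begin{equation}\label{eq:leading}
Z(w)=\lambda(w)\bigl(1+O(n\rho^n)\bigr),
\end{equation}
uniformly over all words of length $n$.

From now on $\omega$ is a typical sample. By \eqref{eq:powers} and \eqref{eq:leading}, $Z_n(\omega)=e^{nP+o(n)}$. So $\zeta_\omega$ is holomorphic on $|z|<e^{-P}$, and $R\ge e^{-P}$. If $R=e^{-P}$, Theorem~\ref{thm:boundary}(2) gives alternative (2).

Suppose that $R>e^{-P}$. Then \eqref{eq:insert} holds with some $t<P$. Hence $Z(\omega_{[0,n)}u)/Z(\omega_{[0,n)}u')\to1$ for almost all words $u,u'$ of equal length. For large $n$, we have $Z(\omega_{[0,n)}u)\asymp\ell(\omega_{[0,n)})\ell(u)$ by \eqref{eq:quasi}, \eqref{eq:powers} and \eqref{eq:leading}. Therefore
\[
\ell(u)\le C\ell(u')
\]
for almost all $u,u'$ of equal length, with $C$ independent of that length. By \eqref{eq:support}, this holds for all such pairs. Fix a letter $\xi$, and compare $w^k$ with $\xi^{k|w|}$ in both orders. Taking $k$-th roots and using \eqref{eq:powers}, we find that $\lambda(w)=\lambda(\xi)^{|w|}$ for every word $w$. The definition of $P$ then gives $\lambda(\xi)=e^P$.

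Now \eqref{eq:leading} reads $Z_n(\omega)=e^{nP}(1+O(n\rho^n))$. So $(1-e^Pz)\zeta_\omega(z)$ is holomorphic and zero-free on $|z|<e^{-P}\rho^{-1}$, which is alternative (1). The two alternatives are clearly incompatible.
\end{proof}

\end{document}
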